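\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\reals{{\mathbb R}}
\def\cplx{{\mathbb C}}

\begin{document}

\title{Incidences between points and lines on a two-dimensional variety: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sharir and Solomon on incidences
between $m$ points and $n$ lines on a two-dimensional variety of degree $D$ in
$\reals^d$. We prove it in the following form: If at most $D$ of the lines lie
in any one 2-flat, then the number of incidences is
$$
O\left(m^{1/2}n^{1/2}D^{1/2}+m+n\right).
$$
As in the original proof, $O(D^2)$ of the lines are left to the Guth--Katz
bound. For the other lines, we replace the theory of ruled surfaces by the
implicit function theorem and a count of the zeros of one partial derivative
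along each line.
\end{abstract}

\section{Introduction}

For a set $P$ of $m$ points and a set $L$ of $n$ lines in $\reals^d$, we write
$I(P,L)$ for the number of \emph{incidences}, namely pairs
$(p,\ell)\in P\times L$ with $p\in\ell$. Szemer\'edi and Trotter~\cite{SzT}
proved that $I(P,L)=O(m^{2/3}n^{2/3}+m+n)$, and planar configurations attain
this bound. In three dimensions one can do better when few of the lines are
coplanar.

\begin{theorem}[Guth and Katz~\cite{GK2}; for this form see also \cite{SS3d}]
\label{th:gk}
For any set $P$ of $m$ points and any set $L$ of $n$ lines in $\reals^3$, with
at most $s$ of the lines in each plane,
$$
I(P,L)=O\left(m^{1/2}n^{3/4}+m^{2/3}n^{1/3}s^{1/3}+m+n\right).
$$
\end{theorem}

Sharir and Solomon improved the leading term for lines that lie on a surface of
degree\footnote{As usual, dimension and degree are those of the corresponding
complex variety, and the degree of a reducible variety is the sum of the degrees
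of its components. All implied constants in this paper are absolute.}
$D\ll n^{1/2}$.

\begin{theorem}[Sharir and Solomon~\cite{SS15}]
\label{th:ss}
Suppose that $V\subset\reals^d$ is a two-dimensional variety of degree $D$ that
contains no 2-flat, and that $2\le s\le D$. For any set $P$ of $m$ points and any
set $L$ of $n$ lines on $V$, with at most $s$ of the lines in each 2-flat,
$$
I(P,L)=O\left(m^{1/2}n^{1/2}D^{1/2}+m^{2/3}\min\{n,D^2\}^{1/3}s^{1/3}+m+n\right).
$$
\end{theorem}

Their proof, both in \cite{SS15} and in the later version \cite{SS18}, rests on
the structure theory of ruled surfaces, of which Koll\'ar~\cite{Kollar} gives
another account. It sorts the components of $V$ into non-ruled surfaces, reguli,
cones, and other singly ruled surfaces. It then parametrizes the generators by a
curve in the Fano variety, bounds the number of exceptional lines, and counts,
for each kind of component, the generators that meet a given line.

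We give a proof that needs none of these steps. It establishes the following
statement, which contains Theorem~\ref{th:ss} because $s\le D$ there.

\begin{theorem}
\label{th:main}
Suppose that $V\subset\reals^d$, $d\ge3$, is a two-dimensional variety of degree
at most $D$. For any set $P$ of $m$ points and any set $L$ of $n$ lines on $V$,
with at most $D$ of the lines in each 2-flat,
$$
I(P,L)=O\left(m^{1/2}n^{1/2}D^{1/2}+m+n\right).
$$
\end{theorem}

The term involving $s$ is absent only because it is always dominated by the
others; see (\ref{eq:dom}). Allowing $V$ to contain 2-flats shortens the
reduction to $d=3$. In that case $V$ is the zero set of a polynomial $f$, and the
argument has three steps.

\smallskip\noindent
(a) Except for $O(D^2)$ lines, every line of $L$ can be moved within $V$. The
moving line sweeps out a smooth \emph{sheet} of $V$ through each point of the
original line, with at most one exception.

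\smallskip\noindent
(b) At most two lines through a point $p$ give the same sheet. Hence $k$ such
lines force $f$ to vanish at $p$ to order at least $k/2$.

\smallskip\noindent
(c) The derivative $f_z$ has fewer than $D$ zeros, counted with multiplicity, on
each of these lines. The Cauchy--Schwarz inequality then gives the bound.

\smallskip
Several of the ingredients are known. The computation that opens the proof of
Lemma~\ref{le:move} is due to Monge and Salmon; see Katz~\cite{Katz} and
Koll\'ar~\cite{Kollar}. The product $b_1b_2$ in Lemma~\ref{le:most} is
essentially Salmon's flecnode polynomial, and the way we discard lines there is
an instance of the ``contagion'' argument of Guth and Zahl~\cite{GZ}. Counting
the singular points on a line by means of a partial derivative comes from Guth
and Katz~\cite{GK}. The closest precedent for (b) is Salmon's count of generators
by the branches of a plane section, used in \cite{GK2,Kollar} and
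\cite[Lemma 12]{SS15}; orders of vanishing along a line are also used, for
coplanar lines, in \cite[Section 3]{PSTX}. What appears to be new is the count
by sheets of the whole reducible surface, which treats all components at once,
and the use of the sum $b_1+b_2$, which disposes of the exceptional lines.

\section{Proof of Theorem~\ref{th:main}}

We work first in $\cplx^3$, and return to $\reals^3$ and $\reals^d$ at the end
of the section. Write $Z(f)$ for the complex zero set of a polynomial $f$.
Besides Theorem~\ref{th:gk}, we quote two standard facts about degrees.

\begin{itemize}
\item[(F1)] (B\'ezout; see \cite{Katz,Kollar}.) If $q,H\in\cplx[x,y,z]$ have no
common factor, then $Z(q)\cap Z(H)$ contains at most $\deg q\cdot\deg H$ lines.
\item[(F2)] (See \cite{Heintz}.) A linear map $\cplx^d\to\cplx^3$ sends a variety
of dimension at most two and degree at most $D$ into the zero set of a nonzero
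polynomial of degree at most $D$.
\end{itemize}

\subsection{Preliminaries: Sheets}

In this subsection, $f\in\cplx[x,y,z]$ is a nonconstant square-free polynomial of
degree at most $D$ with no linear factor, and $L$ is a finite set of lines in
$Z(f)$.

\paragraph{Sheets and coordinates.}
A \emph{sheet} at a point $p=(x_0,y_0,z_0)$ is the germ at $(x_0,y_0)$ of a
holomorphic function $g(x,y)$ such that
$$
g(x_0,y_0)=z_0 \qquad\text{and}\qquad f(x,y,g(x,y))\equiv0 .
$$
By the value of a germ at $p$ we mean its value at $(x_0,y_0)$. Recall that the
holomorphic germs at $(x_0,y_0)$ form an integral domain $\mathcal O$. If
$p\in Z(f)$ and $f_z(p)\ne0$, then near $p$ the surface $Z(f)$ is the graph of a
single sheet. At other points there may be several sheets, or none. The Hessian
of a sheet $g$ is never identically zero, since otherwise $g$ would be affine and
$z-g$ would be a linear factor of $f$.

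We choose coordinates with the following properties.
\begin{itemize}
\item[(i)] $f$ and $f_z$ have no common factor.
\item[(ii)] The lines of $L$ project to distinct lines in the $xy$-plane, none
parallel to the $y$-axis. The \emph{slope} of a line of $L$ means the slope of
its projection; thus concurrent lines of $L$ have distinct slopes.
\item[(iii)] Every irreducible component of $Z(f)$ has a point at which $f_z\ne0$
and the sheet satisfies $g_{yy}\ne0$.
\end{itemize}
To do so, first take a generic $z$-direction. The lines then project to distinct
lines, and $f$ is monic in $z$ up to a scalar, which gives (i) because $f$ is
square-free. Next pick on each component a point where $f_z$ and the Hessian of
the sheet are nonzero. A generic linear change of $x,y$ now gives (ii) and (iii).

\paragraph{Good incidences.}
The second and third derivatives of a sheet $g$ in the direction $(1,a)$ are
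\begin{align*}
A_g(a)&=g_{xx}+2ag_{xy}+a^2g_{yy},\\
B_g(a)&=g_{xxx}+3ag_{xxy}+3a^2g_{xyy}+a^3g_{yyy}.
\end{align*}
We regard these as polynomials in $a$ with coefficients in $\mathcal O$. An
incidence $(p,\ell)$, with $\ell\in L$, is \emph{good} if there exist a sheet $g$
at $p$ and a root $a\in\mathcal O$ of $A_g$ whose value at $p$ is the slope of
$\ell$.

\begin{lemma}
\label{le:mult}
If a point $p$ has good incidences with $k$ lines of $L$, then $f$ vanishes at
$p$ to order at least $k/2$.
\end{lemma}

\begin{proof}
Choose a pair $(g,a)$ for each of the $k$ lines. The germs $a$ are distinct, by
(ii). Each $A_g$ is a nonzero polynomial of degree at most two over the domain
$\mathcal O$, so it has at most two roots. Hence the pairs involve $r\ge k/2$
distinct sheets $g_1,\ldots,g_r$. These are roots of $f\in\mathcal O[z]$, so
$f=(z-g_1)\cdots(z-g_r)h$ for some $h\in\mathcal O[z]$. Each factor $z-g_i$
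vanishes at $p$.
\end{proof}

\paragraph{Movable lines.}
Call a line $\ell\in L$ \emph{movable} if it has a point $p$ at which $f_z\ne0$
and the sheet $g$ satisfies $g_{yy}\ne0$, such that $A_g$ and $B_g$ have a common
root $a\in\mathcal O$ whose value at $p$ is the slope of $\ell$. This condition
at a single point controls the entire line.

\begin{lemma}
\label{le:move}
If $\ell$ is movable, then all the points of $\ell$, with at most one exception,
have good incidences with $\ell$.
\end{lemma}

\begin{proof}
Take $p,g,a$ as in the definition, and translate $p$ to the origin. Put
$X=\partial_x+a\partial_y$. We claim that $Xa\equiv0$. Let $u=g_{xy}+ag_{yy}$ and
$w=g_{xx}+ag_{xy}$, so that $w+au=A_g(a)\equiv0$. Applying $X$ to $A_g(a)$ gives
$$
0\equiv B_g(a)+2u\,Xa=2u\,Xa .
$$
This proves the claim unless $u\equiv0$. In that case $w\equiv0$ too, and the
claim follows from
$$
0\equiv u_x-w_y=a_xg_{yy}-a_yg_{xy}=g_{yy}\,Xa .
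$$

Consequently $X(Xg)=A_g(a)+g_y\,Xa\equiv0$, so both $a$ and $Xg$ are constant
along the integral curves of $X$. Let $\alpha(t),\beta(t),\gamma(t)$ be the
values of $a,g,Xg$ at $(0,t)$. The integral curve through $(0,t)$ is then
$y=t+\alpha(t)x$, and on it $g=\beta(t)+\gamma(t)x$. Thus
\begin{equation}
\label{eq:family}
f\bigl(x,\;t+\alpha(t)x,\;\beta(t)+\gamma(t)x\bigr)=0
\end{equation}
for small $t$ and $x$. The left-hand side is a polynomial in $x$, so
(\ref{eq:family}) holds for small $t$ and \emph{all} $x\in\cplx$. For $t=0$ the
line in (\ref{eq:family}) is $\ell$, because near the origin $\ell$ is the part
of the graph of $g$ above $y=\alpha(0)x$.

Now let $p_1=(x_1,y_1,z_1)\in\ell$ satisfy $1+\alpha'(0)x_1\ne0$; this excludes
at most one point. By the implicit function theorem, the equation
$y=t+\alpha(t)x$ has a holomorphic solution $t=t(x,y)$ near $(x_1,y_1)$, with
$t(x_1,y_1)=0$. With this $t$, put $\tilde g=\beta(t)+\gamma(t)x$ and
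$\tilde a=\alpha(t)$. By (\ref{eq:family}), $\tilde g$ is a sheet at $p_1$, and
the value of $\tilde a$ at $p_1$ is the slope $\alpha(0)$ of $\ell$.
Differentiating the identity $\tilde g(x,t+\alpha(t)x)=\beta(t)+\gamma(t)x$ twice
in $x$, for fixed $t$, gives $A_{\tilde g}(\tilde a)\equiv0$. Hence $(p_1,\ell)$
is good.
\end{proof}

\begin{lemma}
\label{le:most}
All but $O(D^2)$ lines of $L$ are movable.
\end{lemma}

\begin{proof}
At a point of $Z(f)$ with $f_z\ne0$ and $g_{yy}\ne0$, let $a_1,a_2\in\cplx$ be
the roots of $A_g$ at that point, and put $b_i=B_g(a_i)$. By Vieta's formulas,
the four symmetric expressions
\begin{equation}
\label{eq:four}
g_{yy},\qquad g_{yy}^2(a_1-a_2)^2,\qquad g_{yy}^3\,b_1b_2,\qquad
g_{yy}^3(b_1+b_2)
\end{equation}
are fixed polynomials in the second and third derivatives of $g$ (and so are
defined where $g_{yy}=0$ too). Repeated differentiation of $g_x=-f_x/f_z$ and
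$g_y=-f_y/f_z$ expresses them as $H_1/f_z^c,\ldots,H_4/f_z^c$, where $c$ is an
absolute constant and each $H_j\in\cplx[x,y,z]$ has degree $O(D)$. Put $H_0=f_z$.

For each irreducible factor $q$ of $f$, and each $j$ with $q\nmid H_j$, discard
the lines in $Z(q)\cap Z(H_j)$. By (F1), we discard at most
$\sum_q\deg q\cdot O(D)=O(D^2)$ lines.

Let $\ell$ be a remaining line, say $\ell\subset Z(q)$. Choose $p\in\ell$ such
that $H_j(p)\ne0$ for every $j$ with $q\nmid H_j$. By (i) and (iii), these indices
include $0$ and $1$. So $f_z(p)\ne0$, both $Z(f)$ and $Z(q)$ coincide near $p$
with the graph of a sheet $g$, and $g_{yy}\ne0$ at $p$. Moreover, by the choice
of $p$,
\begin{center}
\emph{any expression in (\ref{eq:four}) that vanishes at $p$ vanishes identically
near $p$.}
\end{center}
Applied to the second expression, the discriminant, this shows that $a_1,a_2$ can
be chosen holomorphic near $p$. Since $g$ is affine along the projection of
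$\ell$, the slope of $\ell$ is a common root of $A_g$ and $B_g$ at $p$. We may
assume that it equals $a_1(p)$, and then $b_1(p)=0$. The third expression gives
$b_1b_2\equiv0$, so $b_1\equiv0$ or $b_2\equiv0$. In the latter case
$b_1=b_1+b_2$, and the fourth expression again gives $b_1\equiv0$. Thus $a_1$ is
a common root of $A_g$ and $B_g$ in $\mathcal O$, and $\ell$ is movable.
\end{proof}

\subsection{The proof}

The three lemmas give the following explicit form of \cite[Theorem 15]{SS15}.

\begin{theorem}
\label{th:count}
Let $f\in\cplx[x,y,z]$ be a nonconstant square-free polynomial of degree at most
$D$ with no linear factor. From any set $L$ of $n$ lines in $Z(f)$ one can remove
$O(D^2)$ lines so that the remaining set $L_1$ satisfies
$$
I(P,L_1)\le(2mnD)^{1/2}+2m+n
$$
for every set $P$ of $m$ points.
\end{theorem}

\begin{proof}
Let $L_1$ be the set of movable lines; by Lemma~\ref{le:most}, it omits $O(D^2)$
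lines. For $p\in P$, let $k(p)$ be the number of good incidences of $p$ with
lines of $L_1$, and put $e(p)=\max\{k(p)-2,0\}$. By Lemma~\ref{le:move},
$$
I(P,L_1)\le n+\sum_{p\in P}k(p)\le n+2m+\sum_{p\in P}e(p).
$$
By Lemma~\ref{le:mult}, $f_z$ vanishes at $p$ to order at least $e(p)/2$. The
restriction of $f_z$ to a movable line $\ell$ is a nonzero polynomial of degree
less than $D$, so $\sum_{p\in P\cap\ell}e(p)\le2D$. Each $p$ lies on at least
$e(p)$ lines of $L_1$, and therefore
$$
\sum_{p\in P}e(p)^2\le\sum_{\ell\in L_1}\sum_{p\in P\cap\ell}e(p)\le2nD .
$$
The Cauchy--Schwarz inequality gives $\sum_{p\in P}e(p)\le(2mnD)^{1/2}$.
\end{proof}

\paragraph{The remaining lines.}
Suppose now that $P$ and $L$ lie in $\reals^3$, that each plane contains at most
$D$ lines of $L$, and that a nonzero complex polynomial $f$ of degree at most $D$
vanishes on all the lines. We may take $f$ square-free. The real zeros of a
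linear factor of $f$ lie in a real plane, so the linear factors account for at
most $D^2$ lines of $L$. Remove these lines and these factors, and apply
Theorem~\ref{th:count} to the complexifications of the other lines, if any.

Let $L_0$ be the set of all removed lines. Its size $N$ satisfies $N\le n$ and
$N=O(D^2)$, so $N^{3/4}=O(n^{1/2}D^{1/2})$. Theorem~\ref{th:gk} gives
$$
I(P,L_0)=O\left(m^{1/2}n^{1/2}D^{1/2}+m^{2/3}n^{1/3}D^{1/3}+m+n\right).
$$
The second term can be dropped, since
\begin{equation}
\label{eq:dom}
m^{2/3}n^{1/3}D^{1/3}=\left(m^{1/2}n^{1/2}D^{1/2}\right)^{2/3}m^{1/3}
\le m^{1/2}n^{1/2}D^{1/2}+m .
\end{equation}
Adding the bound of Theorem~\ref{th:count}, we obtain the bound of
Theorem~\ref{th:main} in this setting.

\paragraph{Reduction to three dimensions.}
Finally, let $P,L,V$ be as in Theorem~\ref{th:main}. Choose a linear map
$\pi:\reals^d\to\reals^3$ such that $\dim\pi(F)=\min\{\dim F,3\}$ for each of the
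finitely many flats $F$ spanned by points of $P$ and lines of $L$. Such a map
exists, because each condition holds on a nonempty Zariski open set of maps.
Then $\pi$ sends $P$ to $m$ distinct points and $L$ to $n$ distinct lines, and
loses no incidence. Lines with coplanar images were coplanar to begin with, so
each plane contains at most $D$ image lines. By (F2), a nonzero polynomial of
degree at most $D$ vanishes on all the image lines. The preceding paragraph
therefore applies, and Theorems~\ref{th:main} and~\ref{th:ss} follow. \qed

\section{Discussion}

\noindent{\bf (1)}
The special cases of the theory of ruled surfaces can be located in the proof,
although it never has to recognize them. The apex of a cone is the excluded point
in Lemma~\ref{le:move}. The two rulings of a regulus account for the factor $2$
in Lemma~\ref{le:mult}. In Lemma~\ref{le:most}, the product $b_1b_2$ removes the
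lines of the non-ruled components, and the sum $b_1+b_2$ removes whatever
exceptional lines remain on the singly ruled ones.

\medskip\noindent{\bf (2)}
Theorem~\ref{th:gk} plays the same role here as in \cite{SS15}: it covers the
range $n=O(D^2)$, and all of the gain beyond that range comes from
Theorem~\ref{th:count}. An input of this strength is to be expected. Any $n$
lines in $\reals^3$ lie on a surface of degree $O(n^{1/2})$, so
Theorem~\ref{th:main} in turn implies Theorem~\ref{th:gk} for $s\le n^{1/2}$.

\medskip\noindent{\bf (3)}
The real field is needed only for Theorem~\ref{th:gk}. A recent preprint of Pham,
Shen, Tran, and Xue~\cite[Corollary 1.6]{PSTX} gives the bound
$O\bigl(m^{1/2}(n^{3/2}+ns)^{1/2}+m+n\bigr)$ in $\cplx^3$, when each plane
contains at most $s$ of the lines. If this bound is used for $L_0$, the proof
above yields Theorem~\ref{th:main} in $\cplx^d$, without the additional term
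$D^3$ of the complex bound in \cite{SS18}.

\end{document}
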